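\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\br}{\mathbf r}

\title{Iterated Differences of Flag Numbers\\ and the Top-Heavy Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

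\begin{document}
\maketitle

\begin{abstract}
For a matroid $M$ of rank $n$, let $f_M(r_1,\dots,r_k)$ count the chains of
flats with ranks $r_1,\dots,r_k$. Given a composition
$\alpha=(\alpha_1,\dots,\alpha_{k+1})$ of $n$ with partial sums
$\mathbf q=(q_1,\dots,q_k)$, and a set $J\subseteq\{1,\dots,k\}$, form the
iterated difference
\[
 \Delta^{\alpha,J}(M)=\sum_{S\subseteq J}(-1)^{|S|}f_M(\mathbf q-\mathbf 1_S).
\]
For $k=1$ its sign is governed by the top-heavy theorem, conjectured by Dowling
and Wilson. We settle the sign problem in every order and every rank.

The difference is nonnegative for all matroids if and only if
$\alpha_i-\alpha_{i+1}+\dots+\alpha_j-\alpha_{j+1}\le1$ for every interval
$[i,j]\subseteq J$ with an odd number of elements. In that case it is the
dimension of an explicit representation of $\Aut(M)$. Otherwise it takes both
signs on matroids representable over finite fields of any prescribed
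characteristic.

For steps of arbitrary length we give a sufficient condition for
nonnegativity. It is also necessary when no three consecutive ranks are varied,
and in particular for chains of two flats.
\end{abstract}

\section{Introduction}

Comparing the numbers of points, lines, planes and higher flats is one of the
oldest themes of combinatorial geometry. Dowling and Wilson \cite{DW74,DW75}
conjectured that the number $W_r$ of flats of rank $r$ in a matroid of rank $n$
satisfies
\begin{equation}\label{eq:top-heavy}
 W_p\le W_q\qquad\text{whenever } p\le q \text{ and } p+q\le n.
\end{equation}
This was proved by Huh and Wang \cite{HW} for representable matroids, and by
Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} in general; see also
\cite{AHL}. Boolean matroids show that the range in \eqref{eq:top-heavy} cannot
be enlarged, and outside it the sequence $(W_r)$ need not even be unimodal
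\cite{DLW,DLLW}.

Much less is known about the finer invariants that count chains of flats. The
linear inequalities among these \emph{flag numbers} were determined by Billera
and Hetyei \cite{BH} for arbitrary graded posets, and by Nyman \cite{Nyman} for
geometric lattices of rank three. For geometric lattices of higher rank the
problem is open. Families of inequalities have been obtained from flag
$h$-vectors \cite{NS} and from Chow polynomials \cite{CL}.

Throughout, $M$ is a matroid of rank $n$ on a finite set $E$, with closure
operator $\cl$, and $[i,j]$ denotes an interval of integers. For
$\br=(r_1,\dots,r_k)$ with $0\le r_1\le\dots\le r_k\le n$, a \emph{chain of
type $\br$} is a sequence of flats $F_1\subseteq\dots\subseteq F_k$ in which
$F_i$ has rank $r_i$. The number of such chains is $f_M(\br)$; for $k=0$ it is
$1$. We always put $F_0=\cl(\varnothing)$ and $F_{k+1}=E$. Compositions have
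positive parts.

Inequality \eqref{eq:top-heavy} concerns a first difference of a function of
one rank. Flag numbers depend on several ranks, so one may take a difference in
each of them. Let $\alpha=(\alpha_1,\dots,\alpha_{k+1})$ be a composition of
$n$, put $q_i=\alpha_1+\dots+\alpha_i$, and let $J\subseteq[1,k]$. With
$\mathbf 1_S$ the indicator vector of $S$, define
\begin{equation}\label{eq:intro-difference}
 \Delta^{\alpha,J}(M)=\sum_{S\subseteq J}(-1)^{|S|}f_M(\mathbf q-\mathbf 1_S).
\end{equation}
We address the part of the flag inequality problem that asks which of these
differences have a fixed sign. For $J=\{i\}$ the top-heavy theorem, applied
between $F_{i-1}$ and $F_{i+1}$, gives nonnegativity when
$\alpha_i-\alpha_{i+1}\le1$. The same argument treats sets $J$ without
consecutive elements. It fails as soon as two consecutive flats move, because
each of them changes the interval in which the other lies. We know of no earlier
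treatment of this case.

Our main result, Theorem~\ref{thm:classification}, is that
$\Delta^{\alpha,J}(M)\ge0$ for every matroid $M$ of rank $n$ exactly when
\begin{equation}\label{eq:criterion}
 (\alpha_i-\alpha_{i+1})+(\alpha_{i+2}-\alpha_{i+3})+\dots+
 (\alpha_j-\alpha_{j+1})\le1
 \quad\text{for all }[i,j]\subseteq J\text{ with }j-i\text{ even}.
\end{equation}
No difference is nonpositive for all matroids. The condition holds for every
weakly increasing $\alpha$, but also for $(3,2,1)$. It is not local: there are
minimal obstructions of every odd length.

The positive direction rests on a commutation property. The hard Lefschetz
theorem of \cite{BHMPW} supplies an operator that moves one flat of a chain up,
and its transpose moves that flat down. Moving one flat up commutes with moving
a neighbouring flat down. Using opposite directions at neighbouring positions,
in order to express an alternating sum over a cube as a dimension, is a technique
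of Hindi and Sch\"utzer \cite[Lemma~5.5]{HS}. They apply it to weight
multiplicities, forming kernels and cokernels one after another along a Dynkin
diagram. Such an elimination does not reach the whole range
\eqref{eq:criterion}. We assemble all the operators into one complex and bound
its cohomology twice, from above using the odd positions and from below using the
even ones. Both bounds are zero under \eqref{eq:criterion}.

Chains of two flats give the first model. Here steps of any length can be
treated completely. For $0\le p_1<q_1\le p_2<q_2<n$, the inequality
\begin{equation}\label{eq:intro-two}
 f_M(q_1,q_2)+f_M(p_1,p_2)\ge f_M(p_1,q_2)+f_M(q_1,p_2)
\end{equation}
holds for all matroids of rank $n$ if and only if $p_1+q_1\le q_2$ and
$p_2+q_2\le q_1+n$. It is a supermodularity property of the doubly indexed
Whitney numbers of the second kind \cite{GZ}.

The negative direction needs matroids with two competing features. Their lower
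flats must be generic enough that the positions below an obstruction cannot
affect the sign. Their upper flats must form a projective geometry exactly,
because the negative term becomes visible only after larger terms cancel. We
obtain both by coning a configuration over a large field and adding a small set
of sparse vectors.

We do not determine all linear inequalities among flag numbers. Moreover, when
three consecutive ranks are varied and some step is longer than one, a gap
remains between our necessary and our sufficient conditions
(Question~\ref{q:long-steps}).

Section~\ref{sec:operators} introduces rank cubes and the operators on chains.
Section~\ref{sec:two} treats chains of two flats, and
Section~\ref{sec:positive} proves the general positivity theorem. The matroids
with negative differences are constructed in Section~\ref{sec:negative}.
Section~\ref{sec:classification} combines the two directions.

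\section{Rank cubes and the operators on chains}\label{sec:operators}

\subsection{Rank cubes}

We allow steps of arbitrary length from the start.

\begin{definition}\label{def:cube}
A \emph{rank cube} in rank $n$ consists of integers
\[
 0=q_0<q_1<\dots<q_k<q_{k+1}=n,\qquad q_{i-1}\le p_i\le q_i\quad(1\le i\le k).
\]
Its set of \emph{active positions} is $J=\{i\in[1,k]:p_i<q_i\}$. For
$S\subseteq J$ and $0\le i\le k+1$, put $r_i(S)=p_i$ if $i\in S$ and
$r_i(S)=q_i$ otherwise, and write $\br(S)=(r_1(S),\dots,r_k(S))$. The
\emph{difference} of the cube on a matroid $M$ of rank $n$ is
\[
 \Delta(M)=\sum_{S\subseteq J}(-1)^{|S|}f_M(\br(S)).
\]
A position $i\in J$ is \emph{good} for a set $T\subseteq J\setminus\{i\}$ if
\[
 p_i+q_i\le r_{i-1}(T)+r_{i+1}(T),
\]
and \emph{bad} for $T$ otherwise.
\end{definition}

Whether $i$ is good for $T$ depends only on $T\cap\{i-1,i+1\}$. We call the cube
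a \emph{unit cube} if $p_i=q_i-1$ for all $i\in J$. It is then determined by $J$
and the composition $\alpha_i=q_i-q_{i-1}$, and $\Delta=\Delta^{\alpha,J}$. For
a unit cube we write
\[
 \delta_i=\alpha_i-\alpha_{i+1},\qquad \nu_i(T)=|T\cap\{i-1,i+1\}|.
\]
Since $\delta_i=2q_i-q_{i-1}-q_{i+1}$, we have
\begin{equation}\label{eq:unit-excess}
 p_i+q_i-r_{i-1}(T)-r_{i+1}(T)=\delta_i+\nu_i(T)-1\qquad(i\in J).
\end{equation}
Thus, in a unit cube, $i$ is bad for $T$ exactly when $\delta_i+\nu_i(T)\ge2$.

\subsection{The Lefschetz property in intervals}

The graded M\"obius algebra $\mathrm H(N)$ of a loopless matroid $N$ has a
$\Q$-basis $y_F$ indexed by the flats and graded by rank. The product $y_Fy_G$
is $y_{F\vee G}$ if the rank of $F\vee G$ is the sum of the ranks of $F$ and
$G$, and is $0$ otherwise. The only deep result we use is the following one. It
is a consequence of the hard Lefschetz theorem for the intersection cohomology
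module of $N$, which contains $\mathrm H(N)$ as a submodule; see
\cite[Theorem~1.6 and the proof of Theorem~1.1]{BHMPW}.

\begin{theorem}[Braden--Huh--Matherne--Proudfoot--Wang]\label{thm:HL}
Let $N$ be a loopless matroid of rank $d$, and let $\ell=\sum_e y_{\cl(e)}$, the
sum being over its ground set. If $0\le s\le t\le d-s$, then multiplication by
$\ell^{\,t-s}$ is an injection $\mathrm H^s(N)\to\mathrm H^t(N)$.
\end{theorem}

For flats $F\subseteq G$ of $M$, let $w(F,G)$ be the number of ordered bases of
the minor $(M|G)/F$. Put $w(F,G)=0$ if $F\not\subseteq G$. It matters that one
weight function serves all intervals at once.

\begin{lemma}\label{lem:interval}
Let $A\subseteq C$ be flats of $M$ of ranks $a$ and $c$, and let
$a\le p\le q\le c$ with $p+q\le a+c$. Let $F$ and $G$ range over the flats
between $A$ and $C$ of ranks $p$ and $q$, respectively. Then the rows of the
matrix $(w(F,G))_{F,G}$ are linearly independent.
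\end{lemma}

\begin{proof}
The minor $N=(M|C)/A$ is loopless of rank $c-a$, and we identify its flats with
the flats of $M$ between $A$ and $C$. In $\mathrm H(N)$ one has
$\ell\,y_F=\sum_{e\in C\setminus F}y_{\cl(F\cup e)}$. Hence the coefficient of
$y_G$ in $\ell^{\,q-p}y_F$ counts the sequences of $q-p$ elements that span $G$
together with $F$. This number is $w(F,G)$. Apply Theorem~\ref{thm:HL} with
$s=p-a$ and $t=q-a$.
\end{proof}

\subsection{Moving a flat up or down}

Fix $M$ and a rank cube. For $S\subseteq J$, let $V_S$ be the $\Q$-vector space
whose basis is the set of chains of type $\br(S)$. For $i\in J$ and
$T\subseteq J\setminus\{i\}$, define
\[
 U_i:V_{T\cup\{i\}}\longrightarrow V_T,\qquad
 D_i:V_T\longrightarrow V_{T\cup\{i\}}
\]
by
\begin{align*}
 U_i(F_1,\dots,F_k)
  &=\sum_{F_i\subset G\subseteq F_{i+1}}
    w(F_i,G)\,(F_1,\dots,F_{i-1},G,F_{i+1},\dots,F_k),\\
 D_i(F_1,\dots,F_k)
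  &=\sum_{F_{i-1}\subseteq G\subset F_i}
    w(G,F_i)\,(F_1,\dots,F_{i-1},G,F_{i+1},\dots,F_k).
\end{align*}
The flat $G$ has rank $q_i$ in the first sum and rank $p_i$ in the second. The
two maps are transposes of each other, and both commute with $\Aut(M)$.

\begin{lemma}\label{lem:good}
If $i$ is good for $T$, then $U_i:V_{T\cup\{i\}}\to V_T$ is injective and
$D_i:V_T\to V_{T\cup\{i\}}$ is surjective.
\end{lemma}

\begin{proof}
Both maps are block diagonal, with one block for each choice of the flats $F_l$
with $l\ne i$. Each block is given by the matrix of Lemma~\ref{lem:interval} for
$A=F_{i-1}$ and $C=F_{i+1}$. The hypothesis of that lemma says precisely that $i$
is good for $T$.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $i,j\in J$. If $|i-j|\ge2$, then each of $U_i,D_i$ commutes with each of
$U_j,D_j$. If $j=i+1$, then
\[
 U_iD_{i+1}=D_{i+1}U_i,\qquad D_iU_{i+1}=U_{i+1}D_i.
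\]
\end{lemma}

\begin{proof}
An operator at position $i$ changes only $F_i$ and involves only
$F_{i-1},F_i,F_{i+1}$. This proves the first assertion.

Suppose that $F_i$ has rank $p_i$ and $F_{i+1}$ has rank $q_{i+1}$. In either
order, $U_i$ and $D_{i+1}$ replace $(F_i,F_{i+1})$ by the sum of all pairs
$(G,G')$ of ranks $(q_i,p_{i+1})$ such that
\[
 F_i\subset G\subseteq G'\subset F_{i+1},
\]
each with coefficient $w(F_i,G)\,w(G',F_{i+1})$.

Suppose instead that $F_i$ has rank $q_i$ and $F_{i+1}$ has rank $p_{i+1}$. In
either order, $D_i$ and $U_{i+1}$ produce the pairs $(G,G')$ of ranks
$(p_i,q_{i+1})$ such that $F_{i-1}\subseteq G\subset F_i$ and
$F_{i+1}\subset G'\subseteq F_{i+2}$, each with coefficient
$w(G,F_i)\,w(F_{i+1},G')$.
\end{proof}

\section{Chains of two flats}\label{sec:two}

With two active positions the whole mechanism fits into a complex of three
terms.

\begin{proposition}\label{prop:two}
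Let $0\le p_1<q_1\le p_2<q_2<n$. If $p_1+q_1\le q_2$ and $p_2+q_2\le q_1+n$,
then \eqref{eq:intro-two} holds for every matroid of rank $n$.
\end{proposition}

\begin{proof}
Consider the maps
\[
 V_{\{2\}}\longrightarrow V_\varnothing\oplus V_{\{1,2\}}\longrightarrow V_{\{1\}},
 \qquad v\mapsto(U_2v,D_1v),\qquad (x,y)\mapsto D_1x-U_2y.
\]
Their composite vanishes by Lemma~\ref{lem:commute}. Both positions are good for
$\varnothing$. By Lemma~\ref{lem:good}, the map $U_2:V_{\{2\}}\to V_\varnothing$
is injective and $D_1:V_\varnothing\to V_{\{1\}}$ is surjective. So the first map
of the complex is injective and the second is surjective. The dimension of the
middle cohomology is therefore $\Delta(M)$.
\end{proof}

The converse is contained in Corollary~\ref{cor:long-steps}.

\begin{example}
For $\alpha=(2,1,1)$ we obtain, in every matroid of rank four,
\[
 f_M(2,3)+f_M(1,2)\ge f_M(1,3)+W_2.
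\]
Thus the line--plane and point--line incidences together are at least as numerous
as the point--plane incidences and the lines together.
\end{example}

\begin{example}\label{ex:321}
For $\alpha=(3,2,1)$ we obtain, in every matroid of rank six,
\[
 f_M(3,5)+f_M(2,4)\ge f_M(2,5)+f_M(3,4).
\]
Here each position becomes bad once the other is lowered. In the Boolean matroid
$f(2,4)=90$, while the other three numbers equal $60$. Hence
$D_1:V_{\{2\}}\to V_{\{1,2\}}$ is not surjective and
$U_2:V_{\{1,2\}}\to V_{\{1\}}$ is not injective. Neither position can be
eliminated first by passing to a kernel or cokernel of the expected dimension.
\end{example}

With three active positions it is no longer enough that each be good for
$\varnothing$.

\begin{example}\label{ex:2121}
Let $\alpha=(2,1,2,1)$ and $J=\{1,2,3\}$, so that $\mathbf q=(2,3,5)$, and let
$M$ be Boolean of rank six. The four flag numbers with $2\notin S$ all equal
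$180$ and cancel. The others give
\[
 \Delta(M)=-f(2,2,5)+f(1,2,5)+f(2,2,4)-f(1,2,4)=-60+120+90-180=-30.
\]
Lowering the single position $2$ has made the two positions $1$ and $3$ bad.
\end{example}

\section{Positivity in the absence of blocking intervals}\label{sec:positive}

We show that the phenomenon in Example~\ref{ex:2121}, in which a set of lowered
positions makes a larger set of positions bad, is the only obstruction.

\begin{definition}
An interval $[i,j]\subseteq J$ with $j-i$ even is \emph{blocking} if each of
$i,i+2,\dots,j$ is bad for the set $\{i+1,i+3,\dots,j-1\}$. For $i=j$ this means
that $i$ is bad for $\varnothing$.
\end{definition}

Write $J=J_{\odd}\sqcup J_{\even}$ according to parity. For
$T\subseteq J_{\even}$, let $B_{\odd}(T)$ be the set of positions in $J_{\odd}$
that are bad for $T$. Define $B_{\even}(T)$ for $T\subseteq J_{\odd}$ in the same
way, and put
\[
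 u=\max_{T\subseteq J_{\even}}\bigl(|B_{\odd}(T)|-|T|\bigr),\qquad
 v=\max_{T\subseteq J_{\odd}}\bigl(|B_{\even}(T)|-|T|\bigr).
\]

\begin{lemma}\label{lem:counting}
If the cube has no blocking interval, then $u=v=0$.
\end{lemma}

\begin{proof}
Taking $T=\varnothing$ shows that $u,v\ge0$. Suppose that $|B|>|T|$, where
$T\subseteq J_{\even}$ and $B=B_{\odd}(T)$. Split $T\cup B$ into maximal
intervals of consecutive integers. Along each of them the elements alternate
between $T$ and $B$. One of these intervals, say $[i,j]$, contains more elements
of $B$ than of $T$, so it begins and ends in $B$. By maximality, neither $i-1$
nor $j+1$ lies in $T$. Hence $i,i+2,\dots,j$ are all bad for $T\cap[i,j]$, and
$[i,j]$ is blocking. The argument for $v$ is the same.
\end{proof}

Put $\partial_i=D_i$ for $i\in J_{\odd}$ and $\partial_i=U_i$ for
$i\in J_{\even}$. These operators commute pairwise by Lemma~\ref{lem:commute}.
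If $V_S$ is relabelled by the symmetric difference $S'=S\mathbin{\triangle}J_{\even}$,
then $\partial_i$ is defined on $V_S$ when $i\notin S'$, and it adds $i$ to the
label. We obtain a cochain complex $C^\bullet(M)$ of $\Aut(M)$-modules by setting
\[
 C^m(M)=\bigoplus_{|S\cap J_{\odd}|-|S\cap J_{\even}|=m}V_S,\qquad
 \partial|_{V_S}=\sum_{i\in J\setminus S'}(-1)^{|\{l\in S':\,l<i\}|}\partial_i .
\]
The degree of $V_S$ has the parity of $|S|$, so the Euler characteristic of
$C^\bullet(M)$ is $\Delta(M)$.

\begin{lemma}\label{lem:range}
For every rank cube, $H^m(C^\bullet(M))=0$ unless $-v\le m\le u$.
\end{lemma}

\begin{proof}
The sums of the spaces $V_S$ with $|S\cap J_{\even}|\le s$, for $s=0,1,\dots$,
form a finite filtration by subcomplexes. Each successive quotient is a direct
sum of complexes $C_T$ with $T\subseteq J_{\even}$. Here $C_T$ consists of the
$V_S$ with $S\cap J_{\even}=T$, and its differential involves only the $D_i$
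with $i\in J_{\odd}$.

These operators do not change the flats $F_l$ with $l\notin J_{\odd}$. So $C_T$
splits as a direct sum over the choices of those flats. Fix one choice. Both
neighbours of every $i\in J_{\odd}$ are then fixed, and the flats $F_i$ with
$i\in J_{\odd}$ vary independently of one another. The corresponding summand is
thus a tensor product, shifted in degree by $-|T|$, of two-term complexes indexed
by $i\in J_{\odd}$. The $i$th factor lies in degrees $0$ and $1$. Up to sign, its
differential is the block of $D_i$ belonging to the interval from $F_{i-1}$ to
$F_{i+1}$.

If $i$ is good for $T$, this block is surjective by Lemma~\ref{lem:interval}, and
the factor has no cohomology in degree $1$. By the K\"unneth formula, $C_T$ has
no cohomology above degree $|B_{\odd}(T)|-|T|\le u$. The long exact sequences of
the filtration give $H^m(C^\bullet(M))=0$ for $m>u$.

For the other bound, filter by the subcomplexes on which
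$|S\cap J_{\odd}|\ge s$. The pieces are now indexed by $T\subseteq J_{\odd}$.
Each is a direct sum of tensor products, shifted by $|T|$, of two-term complexes
in degrees $-1$ and $0$, whose differentials are blocks of the $U_i$ with
$i\in J_{\even}$. If $i$ is good for $T$, the block is injective and the factor
has no cohomology in degree $-1$. So this piece has no cohomology below degree
$|T|-|B_{\even}(T)|\ge-v$.
\end{proof}

\begin{theorem}\label{thm:positive}
Suppose that a rank cube in rank $n$ has no blocking interval. Then, for every
matroid $M$ of rank $n$,
\[
 \sum_{S\subseteq J}(-1)^{|S|}[V_S]=[H^0(C^\bullet(M))]
\]
in the representation ring of $\Aut(M)$. In particular $\Delta(M)\ge0$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:counting} and~\ref{lem:range}, the cohomology of
$C^\bullet(M)$ is concentrated in degree $0$. Take equivariant Euler
characteristics.
\end{proof}

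The following special case is \eqref{eq:top-heavy} when $k=1$.

\begin{corollary}\label{cor:gaps}
If the gaps of a rank cube increase weakly, that is,
\[
 p_1\le p_2-q_1\le p_3-q_2\le\dots\le p_k-q_{k-1}\le n-q_k,
\]
then $\Delta(M)\ge0$ for every matroid $M$ of rank $n$.
\end{corollary}

\begin{proof}
With $p_{k+1}=n$, the hypothesis reads $p_i+q_i\le q_{i-1}+p_{i+1}$ for all $i$.
Hence each $i\in J$ is good for every set that avoids $i-1$, and $i$ cannot be
the left end of a blocking interval.
\end{proof}

\section{Cones over large fields and negative differences}\label{sec:negative}

Fix a prime characteristic. In this section a matroid is called \emph{linear} if
it is representable over a finite field of that characteristic. We identify the
flats of a vector configuration with the subspaces spanned by its subsets.

\subsection{Counting chains in a cone}

Let $N\subseteq K^a$ be a spanning set of vectors over a finite field $K$, and
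fix integers $c,d$ with $a<c\le d$. Put $b=d-a$. For a finite extension $\F_Q$ of
$K$, define subsets of $\F_Q^d=\F_Q^a\times\F_Q^b$ by
\begin{align*}
 \widetilde N&=(N\cup\{0\})\times\F_Q^b,\\
 R&=\{x\ne0: x\text{ has at most $d-c+1$ nonzero coordinates, the first of them }1\}.
\end{align*}
Let $X=\widetilde N\cup R$, a linear matroid of rank $d$. The set $\widetilde N$
is an iterated $Q$-lift, or cone, in the sense of Whittle \cite{Whittle}; such
lifts were used in \cite{DLW} to produce irregular Whitney numbers. The set $R$
is added for the following reason.

\begin{lemma}\label{lem:sparse}
Every subspace of $\F_Q^d$ of dimension at least $c$ is a flat of $X$.
\end{lemma}

\begin{proof}
The reduced row echelon basis of a subspace of dimension $c'\ge c$ consists of
vectors with leading entry $1$ and at most $d-c'+1$ nonzero coordinates. They all
lie in $R$.
\end{proof}

In the estimates below $N$, $c$ and $d$ are fixed and $Q$ tends to infinity. Thus
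$|\widetilde N|=O(Q^b)$ and $|R|=O(Q^{d-c})=O(Q^{b-1})$.

\begin{lemma}\label{lem:asymptotic}
Let $0=r_0\le r_1\le\dots\le r_m\le r_{m+1}=d$, and let $0\le h\le m$ be an index
with $r_h\le a\le r_{h+1}$. Put
\begin{equation}\label{eq:Phi}
 \Phi=r_h(r_{h+1}-a)+\sum_{l=h+1}^m r_l(r_{l+1}-r_l).
\end{equation}
Then $f_X(r_1,\dots,r_m)=O(Q^\Phi)$. If $r_h=a$, then
\[
 f_X(r_1,\dots,r_m)=\bigl(f_N(r_1,\dots,r_{h-1})+O(Q^{-1})\bigr)Q^\Phi,
\]
where $f_N(r_1,\dots,r_{h-1})$ means $1$ if $h\le1$.
\end{lemma}

\begin{proof}
Call $F_1\subseteq\dots\subseteq F_h$ the lower part of a chain. It has an
adapted basis $x_1,\dots,x_{r_h}$ in $X$, whose first $r_l$ vectors span $F_l$
for each $l\le h$. So there are $O(Q^{br_h})$ lower parts. The number of chains
of subspaces of dimensions $r_{h+1},\dots,r_m$ containing a given $F_h$ is a
Gaussian multinomial coefficient. It is a monic polynomial in $Q$ of degree
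\[
 \sum_{l=h+1}^m(r_l-r_h)(r_{l+1}-r_l)=\Phi-br_h.
\]
This proves the first assertion.

Now let $r_h=a$. If $h=0$, then $a=0$ and $X=\F_Q^d$, and the second assertion
follows from the same count. Assume $h\ge1$. Take a chain
$G_1\subseteq\dots\subseteq G_{h-1}$ of $N$ of type $(r_1,\dots,r_{h-1})$, regard
its members as subspaces of $G_h=\F_Q^a$, and take a linear map
$\varphi:\F_Q^a\to\F_Q^b$. The graphs
\[
 F_l=\{(y,\varphi(y)):y\in G_l\}\qquad(1\le l\le h)
\]
are flats of $X$. Call such a lower part \emph{standard}. There are exactly
$f_N(r_1,\dots,r_{h-1})\,Q^{ab}$ standard lower parts. For each of them, every
subspace containing $F_h$ is a flat, being the sum of $F_h$ and a subspace of
$0\times\F_Q^b$. So the standard lower parts give the asserted main term.

It remains to show that there are $O(Q^{ab-1})$ other lower parts. Choose an
adapted basis $x_1,\dots,x_a$ in $X$ for such a lower part. If all the $x_s$ were
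in $\widetilde N$ and had independent projections to $\F_Q^a$, the lower part
would be standard. So either some $x_s$ lies in $R$, or the projection of some
$x_s$ is in the span of the projections of $x_1,\dots,x_{s-1}$. In the second
case, subtract a combination of $x_1,\dots,x_{s-1}$ from $x_s$ and rescale. This
replaces $x_s$ by a vector of $0\times\F_Q^b$ with leading entry $1$, and the
basis remains adapted. In both cases one basis vector lies in a fixed set of size
$O(Q^{b-1})$ and the others lie in $X$. This gives $O(Q^{ab-1})$ possibilities.
\end{proof}

\subsection{Propagation of the sign}

Fix a rank cube. For $0\le h\le k$, the integers $p_l,q_l$ with $l\le h$ form a
rank cube in rank $q_{h+1}$. Denote its difference by $\Delta^{(h)}$. Thus
$\Delta^{(k)}=\Delta$ and $\Delta^{(0)}=1$. We also put $\Delta^{(-1)}=1$ on
matroids of rank $q_0=0$.

\begin{lemma}\label{lem:propagation}
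\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $h\in[-1,k]$ there is a linear matroid of rank $q_{h+1}$ on
which $\Delta^{(h)}$ is positive.
\item If some $\Delta^{(h)}$ is negative on a linear matroid of rank $q_{h+1}$,
then $\Delta$ is negative on a linear matroid of rank $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le h\le k$, and let $N$ be linear of rank $a=q_h$. Construct $X$ with
$c=d=q_{h+1}$, and apply Lemma~\ref{lem:asymptotic} with $m=h$. The exponent
belonging to $S\subseteq J\cap[1,h]$ is $r_h(S)(d-a)$. It is largest exactly when
$h\notin S$. Therefore
\[
 \Delta^{(h)}(X)=\bigl(\Delta^{(h-1)}(N)+O(Q^{-1})\bigr)Q^{a(d-a)}.
\]
If $\Delta^{(h-1)}(N)\ne0$, then $\Delta^{(h)}(X)$ has the same sign for large
$Q$. Both assertions follow by induction on $h$, the first one starting from
$\Delta^{(-1)}=\Delta^{(0)}=1$.
\end{proof}

\subsection{The two obstructions}

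The first obstruction occurs for steps of any length.

\begin{proposition}\label{prop:single}
If some $i\in J$ satisfies $p_i+q_i>q_{i-1}+q_{i+1}$, then $\Delta$ is negative
on a linear matroid of rank $n$.
\end{proposition}

\begin{proof}
Put $a=q_{i-1}$ and $c=d=q_{i+1}$. By Lemma~\ref{lem:propagation}(i) there is a
linear matroid $N$ of rank $a$ with $\Delta^{(i-2)}(N)>0$. Construct $X$ from
$N$. Let $S\subseteq J\cap[1,i]$ and abbreviate $r_l=r_l(S)$. With $h=i-1$ and
$m=i$, the exponent \eqref{eq:Phi} is
\[
 \Phi=a(d-a)+(r_i-a)(d-r_i)-(a-r_{i-1})(r_i-a).
\]
The middle term is larger at $r_i=p_i$ than at $r_i=q_i$, by
$(q_i-p_i)(p_i+q_i-a-d)>0$. Moreover $r_i\ge p_i>a+d-q_i>a$, so the last term
strictly lowers $\Phi$ when $i-1\in S$. Thus $\Phi$ takes its maximum $\Phi_0$
exactly when $i\in S$ and $i-1\notin S$. By Lemma~\ref{lem:asymptotic},
\[
 \Delta^{(i)}(X)=-\bigl(\Delta^{(i-2)}(N)+O(Q^{-1})\bigr)Q^{\Phi_0},
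\]
which is negative for large $Q$. Apply Lemma~\ref{lem:propagation}(ii).
\end{proof}

In the second obstruction the decisive term need not be the largest one, and
Lemma~\ref{lem:sparse} becomes essential.

\begin{proposition}\label{prop:long}
Consider a unit cube. Suppose that $[i,j]\subseteq J$, that $j-i$ is even and
positive, and that
\[
 \delta_i=\delta_j=1,\qquad \delta_l=0\quad(l=i+2,i+4,\dots,j-2).
\]
Then $\Delta$ is negative on a linear matroid of rank $n$.
\end{proposition}

\begin{proof}
Put $a=q_{i-1}$, $c=q_{i+1}-1$ and $d=q_{j+1}$, so that $a<c\le d$. Choose a
linear matroid $N$ of rank $a$ with $\Delta^{(i-2)}(N)>0$, and construct $X$. Let
\[
 T=\{i+1,i+3,\dots,j-1\}.
\]
For $S\subseteq J\cap[1,j]$ abbreviate $r_l=r_l(S)$, so that $r_{j+1}=d$.

We first show that the terms of $\Delta^{(j)}(X)$ with $S\not\supseteq T$ cancel.
Since $r_{i+1}\ge c$, Lemma~\ref{lem:sparse} shows that all subspaces containing
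$F_{i+1}$ are flats. Hence
\begin{equation}\label{eq:exact-top}
 f_X(r_1,\dots,r_j)=f_X(r_1,\dots,r_{i+1})\,
 \frac{[d-r_{i+1}]_Q!}{\prod_{l=i+2}^{j+1}[r_l-r_{l-1}]_Q!},
\end{equation}
where $[s]_Q!$ is the $Q$-factorial. Given $S\not\supseteq T$, let $l-1$ be the
largest element of $T\setminus S$. Then $l\in\{i+2,i+4,\dots,j\}$. If $l=j$, we
have $\delta_l=1$ and $\nu_l(S)=0$. If $l<j$, we have $\delta_l=0$ and
$\nu_l(S)=1$, because $l+1\in S$. In both cases \eqref{eq:unit-excess} gives
\[
 p_l+q_l=r_{l-1}+r_{l+1}.
\]
Replacing $S$ by $S\mathbin{\triangle}\{l\}$ therefore interchanges the numbers
$r_l-r_{l-1}$ and $r_{l+1}-r_l$, and leaves \eqref{eq:exact-top} unchanged. It
does not change $T\setminus S$, so it is a sign-reversing involution on the sets
$S\not\supseteq T$.

Now let $S\supseteq T$. With $h=i-1$ and $m=j$, the exponent \eqref{eq:Phi} is
\[
 \Phi=\Psi-(a-r_{i-1})(r_i-a),\qquad
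 \Psi=a(r_i-a)+\sum_{l=i}^j r_l(r_{l+1}-r_l).
\]
The ranks at the positions in $T$ are fixed. For $l\in\{i,i+2,\dots,j\}$,
lowering $r_l$ from $q_l$ to $q_l-1$ increases $\Psi$ by
\[
 p_l+q_l-r_{l-1}(T)-r_{l+1}(T)=\delta_l+\nu_l(T)-1=1,
\]
independently of the other choices. Furthermore
$r_i-a\ge\alpha_i-1=\alpha_{i+1}\ge1$, so $\Phi<\Psi$ when $i-1\in S$. Thus,
among the sets $S\supseteq T$, the exponent takes its maximum $\Phi_0$ exactly
when $[i,j]\subseteq S$ and $i-1\notin S$. The interval $[i,j]$ has an odd number
of elements, so Lemma~\ref{lem:asymptotic} gives
\[
 \Delta^{(j)}(X)=-\bigl(\Delta^{(i-2)}(N)+O(Q^{-1})\bigr)Q^{\Phi_0}.
\]
This is negative for large $Q$, and Lemma~\ref{lem:propagation}(ii) completes the
proof.
\end{proof}

\section{The classification}\label{sec:classification}

For unit cubes, the sufficient condition of Section~\ref{sec:positive} and the
obstructions of Section~\ref{sec:negative} are complementary.

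\begin{theorem}\label{thm:classification}
Let $\alpha=(\alpha_1,\dots,\alpha_{k+1})$ be a composition of $n$, let
$J\subseteq[1,k]$, and fix a prime characteristic. The following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every interval $[i,j]\subseteq J$ with $j-i$ even,
\[
 \alpha_i-\alpha_{i+1}+\alpha_{i+2}-\dots+\alpha_j-\alpha_{j+1}\le1.
\]
\item For every matroid $M$ of rank $n$, the virtual representation
$\sum_{S\subseteq J}(-1)^{|S|}[V_S]$ is a representation of $\Aut(M)$.
\item $\Delta^{\alpha,J}(M)\ge0$ for every matroid $M$ of rank $n$.
\item $\Delta^{\alpha,J}(M)\ge0$ for every matroid $M$ of rank $n$ that is
representable over a finite field of the given characteristic.
\end{enumerate}
If these conditions fail, then $\Delta^{\alpha,J}$ takes both signs on the
matroids in \textnormal{(iv)}.
\end{theorem}

\begin{proof}
Assume (i), and suppose that $[i,j]$ is a blocking interval. Put
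$T=\{i+1,i+3,\dots,j-1\}$ and $t=|T|$. By \eqref{eq:unit-excess}, each of the
$t+1$ positions $l=i,i+2,\dots,j$ satisfies $\delta_l+\nu_l(T)\ge2$. The numbers
$\nu_l(T)$ add up to $2t$, whence
\[
 \delta_i+\delta_{i+2}+\dots+\delta_j\ge2(t+1)-2t=2.
\]
This contradicts (i). So there is no blocking interval, and
Theorem~\ref{thm:positive} gives (ii). The implications
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

Suppose that (i) fails, and choose a shortest interval $[i,j]$ violating it. If
$i=j$, then $\delta_i\ge2$, and Proposition~\ref{prop:single} applies by
\eqref{eq:unit-excess}. Otherwise put
$s_l=\delta_i+\delta_{i+2}+\dots+\delta_l$ for $l=i,i+2,\dots,j$. For $l<j$,
minimality applied to $[i,l]$ and to $[l+2,j]$ gives $s_l\le1$ and
$s_j-s_l\le1$. Since $s_j\ge2$, this forces $s_l=1$ for all such $l$, and
$s_j=2$. Hence $\delta_i=\delta_j=1$ and the intermediate $\delta_l$ vanish, so
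Proposition~\ref{prop:long} applies. In both cases (iv) fails. Positive values
always occur, by Lemma~\ref{lem:propagation}(i).
\end{proof}

\begin{corollary}\label{cor:long-steps}
Consider a rank cube with steps of any length, in which $J$ contains no three
consecutive integers. Then $\Delta(M)\ge0$ for all matroids $M$ of rank $n$ if
and only if $p_i+q_i\le q_{i-1}+q_{i+1}$ for every $i\in J$.
\end{corollary}

\begin{proof}
Only single positions can be blocking intervals. Apply
Theorem~\ref{thm:positive} and Proposition~\ref{prop:single}.
\end{proof}

\begin{example}
Let $k\ge3$ be odd, and let $\alpha=(2,1,\dots,1,2,1)$ have $k+1$ parts. Then
$\delta_1=\delta_k=1$ and $\delta_{k-1}=-1$, while the other $\delta_l$ vanish.
The only interval violating \eqref{eq:criterion} is $[1,k]$. So
$\Delta^{\alpha,J}$ is nonnegative on all matroids for every proper subset $J$ of
$[1,k]$, but it takes both signs for $J=[1,k]$. Hence the criterion cannot be
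checked on intervals of bounded length.
\end{example}

\begin{remark}
For the Boolean matroid, $V_S$ is the permutation module of the symmetric group
$\mathfrak S_n$ associated with the sequence $\alpha(S)$ of successive
differences of $(0,\br(S),n)$. By Young's rule, Theorem~\ref{thm:classification}
shows that \eqref{eq:criterion} implies
\[
 \sum_{S\subseteq J}(-1)^{|S|}K_{\lambda,\alpha(S)}\ge0\qquad(\lambda\vdash n)
\]
for Kostka numbers. For weakly increasing $\alpha$ this is an inequality of the
kind proved for weight multiplicities in \cite[Section~5]{HS}. Condition
\eqref{eq:criterion} also covers contents that are not weakly increasing.
\end{remark}

Two problems remain open.

\begin{question}\label{q:long-steps}
Which rank cubes with longer steps have $\Delta(M)\ge0$ for all $M$? An undecided
instance is $n=12$, $\mathbf p=(1,2,7)$, $\mathbf q=(2,4,8)$. The interval
$[1,3]$ is blocking, but every position is good for $\varnothing$, and the exact
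cancellation used in Proposition~\ref{prop:long} is not available.
\end{question}

\begin{question}
The negative examples of Section~\ref{sec:negative} require large fields. Does
\eqref{eq:criterion} remain necessary if $M$ is restricted to matroids
representable over one fixed finite field, or to graphic matroids?
\end{question}

\begin{thebibliography}{BHMPW20}

\bibitem[AHL25]{AHL}
Omid Amini, June Huh, and Matt Larson.
\newblock A decomposition theorem for Lefschetz modules, 2025.
\newblock Preprint.

\bibitem[BH00]{BH}
Louis J. Billera and G\'abor Hetyei.
\newblock Linear inequalities for flags in graded partially ordered sets.
\newblock {\em J. Combin. Theory Ser. A}, 89:77--104, 2000.

\bibitem[BHMPW20]{BHMPW}
Tom Braden, June Huh, Jacob P. Matherne, Nicholas Proudfoot, and Botong Wang.
\newblock Singular Hodge theory for combinatorial geometries, 2020.
\newblock arXiv:2010.06088.

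\bibitem[CL26]{CL}
Ronnie Cheng and Wangyang Lin.
\newblock Inequalities for Chow polynomials and Chern numbers of matroids, 2026.
\newblock arXiv:2603.21680.

\bibitem[DLLW26]{DLLW}
Alexander Divoux, Matt Larson, Chayim Lowen, and Shouda Wang.
\newblock Matroid flat counts can have many peaks, 2026.
\newblock arXiv:2608.07342.

\bibitem[DLW26]{DLW}
Alexander Divoux, Chayim Lowen, and Shouda Wang.
\newblock Matroid flat counts are not unimodal, 2026.
\newblock arXiv:2607.22515.

\bibitem[DW74]{DW74}
Thomas A. Dowling and Richard M. Wilson.
\newblock The slimmest geometric lattices.
\newblock {\em Trans. Amer. Math. Soc.}, 196:203--215, 1974.

\bibitem[DW75]{DW75}
Thomas A. Dowling and Richard M. Wilson.
\newblock Whitney number inequalities for geometric lattices.
\newblock {\em Proc. Amer. Math. Soc.}, 47:504--512, 1975.

\bibitem[GZ83]{GZ}
Curtis Greene and Thomas Zaslavsky.
\newblock On the interpretation of Whitney numbers through arrangements of
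hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs.
\newblock {\em Trans. Amer. Math. Soc.}, 280:97--126, 1983.

\bibitem[HS26]{HS}
Felipe de Mattos Chafik Hindi and Waldeck Sch\"utzer.
\newblock Atomic decompositions of Lie characters and the dominant weight poset,
2026.
\newblock arXiv:2609.08024.

\bibitem[HW17]{HW}
June Huh and Botong Wang.
\newblock Enumeration of points, lines, planes, etc.
\newblock {\em Acta Math.}, 218:297--317, 2017.

\bibitem[NS04]{NS}
Kathryn Nyman and Ed Swartz.
\newblock Inequalities for the $h$-vectors and flag $h$-vectors of geometric
lattices.
\newblock {\em Discrete Comput. Geom.}, 32:533--548, 2004.

\bibitem[Nym04]{Nyman}
Kathryn Nyman.
\newblock Linear inequalities for rank 3 geometric lattices.
\newblock {\em Discrete Comput. Geom.}, 31:229--242, 2004.

\bibitem[Whi89]{Whittle}
Geoff Whittle.
\newblock $q$-lifts of tangential $k$-blocks.
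\newblock {\em J. London Math. Soc. (2)}, 39:9--15, 1989.

\end{thebibliography}
\end{document}
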